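\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}

\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DG}{\mathsf{DG}}
\newcommand{\V}{\mathcal{V}_{\DG}}
\newcommand{\W}{\mathcal{W}_{\DG}}
\newcommand{\Vc}{\mathcal{V}_0}
\newcommand{\A}{\mathsf{A}}
\newcommand{\R}{\mathsf{R}_{\eps}}
\newcommand{\Ext}{\mathsf{E}}
\newcommand{\VP}{\mathsf{V}}
\newcommand{\Pj}{\mathsf{P}}
\newcommand{\Sj}{\mathsf{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hR}{\widehat R}
\newcommand{\hu}{\widehat u}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\dprod}[1]{\langle#1\rangle}
\newcommand{\NNN}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
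\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Fully Robust Bounds for $hp$--NDG Methods]{Fully Robust Two-Sided A Posteriori Bounds for $hp$--Newton-Discontinuous-Galerkin Approximations of Semilinear Elliptic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive upper and local lower \emph{a posteriori} bounds for $hp$--version Newton-discontinuous-Galerkin approximations of singularly perturbed semilinear problems in two and three dimensions. The constants are simultaneously independent of the perturbation parameter, the mesh sizes, and the polynomial degrees. Our first estimator has indicators given by a closed formula, and requires no local solves. Our second estimator, built from local flux and potential reconstructions, is equally robust and gives an upper bound without unknown constants.
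\end{abstract}

\maketitle

\section{Introduction}

This article concerns \emph{a posteriori} error control for the reaction-diffusion problem
\begin{equation}\label{eq:PDE}
-\eps\Delta u+u=f(\cdot,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, is a bounded Lipschitz polytope, $\eps>0$ may be very small, and $f\in C^1(\overline\Omega\times\mathbb{R})$. We abbreviate $f(u)=f(\cdot,u)$ and $f'=\partial_uf$. For small~$\eps$, solutions typically develop layers, which $hp$--methods resolve by combining small elements with high polynomial degrees. An estimator that steers such a method should be equivalent to the error, with constants that depend neither on~$\eps$, nor on the local mesh size~$h$, nor on the local degree~$p$. We call such an estimator \emph{fully robust}.

Building on~\cite{AW}, Houston and Wihler~\cite{HW} introduced an $hp$--adaptive Newton-discontinuous-Galerkin (NDG) method for~\eqref{eq:PDE} on 1-irregular parallelogram meshes. Their main result, \cite[Theorem~4.2]{HW}, bounds a dual norm of the residual from above by a linearisation term and by weighted $L^2$-norms of element residuals and jumps. It is robust in~$\eps$, in the manner of Verf\"urth~\cite{Ver}; cf.\ also~\cite{MWi}. It is not robust in~$p$. The jumps of the solution carry the weight $\eps p^3/h$, instead of the weight $\eps p^2/h$ of the DG norm, and the lower bounds indicated in~\cite[Remark~4.3]{HW} lose powers of~$p$. Conforming $hp$--interpolants, which are available on 1-irregular meshes~\cite{LZ1}, are the usual remedy for the first defect. The second is familiar from Melenk and Wohlmuth~\cite{MWo}, and cannot be removed by changing the weights; see Remark~\ref{rm:sharp}.

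For the Poisson equation, $p$-robust estimators are obtained by solving flux equilibration problems on vertex patches. This is due to Braess, Pillwein, and Sch\"oberl~\cite{BPS}, and was extended to DG methods, three dimensions, and irregular meshes in~\cite{EV15,EV20,DEV}. The related $p$-robust saturation property, again for the Poisson equation, is studied in~\cite{CNSV,Wes}, and was recently proved on triangular meshes by Ding and Li~\cite{DL}. For reaction-diffusion problems, $\eps$-robust equilibration was developed for $p=1$ in~\cite{AB,AV}, among others. The work closest to ours is that of Smears and Vohral\'ik~\cite{SV}, who obtain a guaranteed and $\eps$-robust bound for conforming elements of any degree; their efficiency constant depends on~$p$. We are not aware of an earlier proof of full robustness for $d\ge2$, even when $f$ is independent of~$u$.

In the present article we construct two fully robust estimators. Theorem~\ref{thm:main} replaces the upper bound of~\cite{HW} by an equivalence, up to data oscillation, together with local lower bounds. Its indicators are explicit sums of $\mathcal{O}(p^d)$ terms, and the jumps of the solution enter with the weight of the DG norm. Theorem~\ref{thm:guar} gives an upper bound with constant one, based on local problems with $\mathcal{O}(p^d)$ unknowns. Both theorems apply to an arbitrary discrete function, and hence also to damped or inexact Newton iterates. Simplices, parallelotopes, hanging nodes, and variable degrees are allowed.

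The proofs rest on two tools. The first is a de la Vall\'ee Poussin mean of Legendre expansions, which is stable in both $L^2$ and~$H^1$; for other uses of such simultaneous stability, see~\cite{KMR,LZ2}. The second is a splitting of $H^1_0(\Omega)$ over the faces of all dimensions of a cubical mesh, in the spirit of Ciesielski and Figiel~\cite{CF}. It reduces the residual to tensor-product problems, which are diagonalised as in~\cite{LRT}.

Sections~\ref{sec:newton} and~\ref{sec:dg} describe the linearisation and the discretisation. The explicit estimator is analysed in Section~\ref{sec:apost}, and the guaranteed one in Section~\ref{sec:guar}. Section~\ref{sec:concl} lists some questions that remain open.

\section{Newton Linearisation}\label{sec:newton}

Let $X=H^1_0(\Omega)$. Gradients of piecewise $H^1$ functions are understood piecewise. For $\omega\subseteq\Omega$ we denote the $L^2(\omega)$-norm by $\|\cdot\|_{0,\omega}$, and set
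\[
(w,v)_\eps=\int_\Omega\{\eps\nabla w\cdot\nabla v+wv\},\qquad
\|v\|_{\eps,\omega}^2=\eps\|\nabla v\|_{0,\omega}^2+\|v\|_{0,\omega}^2 .
\]
For $\ell\in X'$, let $\|\ell\|_{*,\omega}$ be the supremum of $\dprod{\ell,v}$ over all $v\in X$ that vanish outside~$\omega$ and satisfy $\|v\|_{\eps,\Omega}\le1$. The subscript $\omega=\Omega$ is omitted. If each point lies in at most $N$ of the sets~$\omega_i$, then testing with the sum of the local Riesz representatives gives
\begin{equation}\label{eq:overlap}
\sum_i\|\ell\|_{*,\omega_i}^2\le N\|\ell\|_*^2 .
\end{equation}

Given a piecewise $H^1$ function~$w$ and $g\in L^2(\Omega)$, define the linear and nonlinear residuals by
\[
\dprod{\rho(w,g),v}=(w,v)_\eps-\int_\Omega gv\quad\forall v\in X,\qquad r(w)=\rho(w,f(w)).
\]
Weak solutions of~\eqref{eq:PDE} are the zeros of~$r$ in~$X$. A Newton step from $u_n$ to $u_{n+1}$, with damping parameter $\Delta t_n\in(0,1]$, reads $\rho(\hu_{n+1},g_n)=0$, where
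\begin{equation}\label{eq:hat}
\hu_{n+1}=u_{n+1}-(1-\Delta t_n)u_n,\qquad g_n=\Delta t_nf(u_n)+f'(u_n)(u_{n+1}-u_n).
\end{equation}
The rule by which $\Delta t_n$ is selected plays no role below. With the Taylor remainder
\[
T_n=f(u_{n+1})-f(u_n)-f'(u_n)(u_{n+1}-u_n),
\]
we have the identity of pairs
\begin{equation}\label{eq:split}
(u_{n+1},f(u_{n+1}))=(\hu_{n+1},g_n)+(1-\Delta t_n)(u_n,f(u_n))+(0,T_n).
\end{equation}

\section{$hp$--DG Discretisation}\label{sec:dg}

\subsection{Meshes, Spaces, and Jumps}

We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Here $C$ depends only on the constants in the assumptions of this subsection and on an integer~$\nu$ fixed in Section~\ref{sec:twosided}. In particular, it is independent of $\eps$, $h$, $p$, $f$, and the penalty parameter~$C_\sigma$.

\subsubsection{Meshes and DG Spaces}
Let $\T$ be a shape-regular partition of~$\Omega$ into simplices or parallelotopes~$\kappa$, possibly with hanging nodes. Each element has a diameter~$h_\kappa$ and a degree $p_\kappa\ge1$. Both are assumed to be comparable on touching elements, and we write $h$ and~$p$ for their local values. The space~$\V$ consists of the functions that belong to $\PP_{p_\kappa}$ on each simplex, and to the affine image of the tensor-product space $\QQ_{p_\kappa}$ on each parallelotope.

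\subsubsection{Cells and Patches}
The estimators are evaluated on an auxiliary conforming mesh.
\begin{itemize}
\item[(A1)] The domain is partitioned into convex polytopes~$Q$, called \emph{cells}. Each is the image of $\hQ=(0,1)^d$ under a multilinear map~$\Psi$ that takes faces to faces and satisfies $|\Psi(x)-\Psi(y)|\simeq h_Q|x-y|$. The closures of two cells are disjoint or meet in a common face. Each cell lies in an element~$\kappa$ with $h_Q\simeq h_\kappa$.
\end{itemize}
A \emph{face} may have any dimension $0\le k\le d$, and a \emph{facet} has dimension $d-1$. The compositions of~$\Psi$ with the symmetries of~$\hQ$ are the \emph{charts} of~$Q$. A \emph{patch} is a union of boundedly many cells that are connected through facets. Since $\Omega$ is Lipschitz, the cells containing a face~$F$ form a patch~$\omega_F$, which is connected through facets containing~$F$. If $F\subset\partial\Omega$, then one of the facets containing~$F$ lies in~$\partial\Omega$.
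\begin{itemize}
\item[(A2)] There are continuous functions $\psi_z\ge0$, with $\sum_z\psi_z=1$ and $|\nabla\psi_z|\lesssim h^{-1}$, that are polynomials of degree at most~$d$ on each cell. Their supports are patches~$\Omega_z$ with bounded overlap. If $\psi_z\notin X$, then a facet of~$\Omega_z$ lies in~$\partial\Omega$.
\end{itemize}
The lowest-order space~$\Vc$ is spanned by those~$\psi_z$ that belong to~$X$.

\begin{remark}\label{rm:mesh}
For a conforming mesh of parallelotopes, the elements themselves serve as cells. More generally, (A1) and (A2) hold whenever $\T$ has a conforming shape-regular simplicial refinement of comparable local size: split each simplex into $d+1$ cells at the barycentres of its faces, and take the hat functions of the refinement. This covers the meshes of~\cite{HW}, on joining the centre of each element to its vertices and hanging nodes. If $\T$ is conforming, or is a 1-irregular mesh obtained from a conforming mesh of parallelotopes by repeated subdivision into $2^d$ children, we may instead take the (constrained) hat functions of~$\T$; cf.~\cite[Section~2.1]{LZ1}. In that case $\Vc\subset\V$.
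\end{remark}

\subsubsection{Jumps and Conforming Approximation}
On a facet between two cells, $\avg{\cdot}$ denotes the average, and $\jmp{v}=v^+\bm n^++v^-\bm n^-$ and $\jmp{\nabla v}=\nabla v^+\cdot\bm n^++\nabla v^-\cdot\bm n^-$ denote the jumps. On $\partial\Omega$, the average is the trace and $\jmp v=v\bm n$. Let $\Gamma$ be the union of the element boundaries, and let $\sigma\simeq p^2/h$ be a weight on~$\Gamma$. As in~\cite{HW}, we equip $\W=X+\V$ with the norm
\[
\|w\|_{\DG}^2=\|w\|_\eps^2+J(w)^2,\qquad J(w)^2=\int_\Gamma(\eps\sigma+\sigma^{-1})|\jmp w|^2 .
\]

For a patch~$\omega$, let $\FF(\omega)$ be the set of its facets that are either shared by two of its cells or contained in~$\partial\Omega$. Let $H(\omega)$ be the space of cellwise $H^1$ functions on~$\omega$ whose jumps vanish on~$\FF(\omega)$. Note that $\psi_zy\in X$ for all $y\in H(\Omega_z)$. If a cellwise $H^1$ function~$y$ has mean zero on~$\omega$, or if $\FF(\omega)$ contains a boundary facet, then comparing cell means with facet means gives
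\begin{equation}\label{eq:PF}
h^{-2}\|y\|_{0,\omega}^2\lesssim\|\nabla y\|_{0,\omega}^2+h^{-d}\sum_{F\in\FF(\omega)}\Big|\int_F\jmp y\Big|^2 .
\end{equation}
Consequently, the Cl\'ement operator $\mathsf{I}_0v=\sum_{\psi_z\in X}\bar v_z\psi_z$, with $\bar v_z$ the mean of~$v$ on~$\Omega_z$, satisfies
\begin{equation}\label{eq:clement}
\|\mathsf{I}_0v\|_0\lesssim\|v\|_0,\qquad\|h^{-1}(v-\mathsf{I}_0v)\|_0+\|\nabla\mathsf{I}_0v\|_0\lesssim\|\nabla v\|_0\qquad\forall v\in X.
\end{equation}

Norms without subscript are $L^2$-norms on a reference interval, facet, or cube. We use the classical inverse inequalities, see~\cite{Sch},
\begin{equation}\label{eq:inverse}
\|\nabla y\|\lesssim m^2\|y\|,\qquad\big\|y|_{x_i=t}\big\|\le(m+1)\|y\|\qquad\forall y\in\QQ_m,\ t\in[0,1].
\end{equation}
A function has \emph{degree}~$m$ on a patch if its pull-back from each cell belongs to~$\QQ_m$. The following averaging result is due to~\cite{KP,BE}; we include a proof of the patchwise form that we need.

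\begin{lemma}\label{lm:avg}
For each $y$ of degree $m\ge1$ on a patch~$\omega$ there is $\A_\omega y\in H(\omega)$ of degree~$m$, depending linearly on~$y$, such that
\[
\|y-\A_\omega y\|_{0,\omega}^2+h^2m^{-4}\|\nabla(y-\A_\omega y)\|_{0,\omega}^2\lesssim hm^{-2}\sum_{F\in\FF(\omega)}\|\jmp y\|_{0,F}^2 .
\]
\end{lemma}

\begin{proof}
Place the tensor-product Gauss--Lobatto nodes of degree~$m$ in each cell. Link nodes of two cells if they coincide on a shared facet, and consider the resulting equivalence classes. In each class, replace the values of~$y$ by their mean, or by zero if one of the nodes lies on a boundary facet. This defines $\A_\omega y\in H(\omega)$. The change at a node is at most the sum of the moduli of the jumps at that point over the facets in~$\FF(\omega)$. Gauss--Lobatto quadrature defines a norm on~$\QQ_m$ that is uniformly equivalent to the $L^2$-norm, and the weight of a node in a cell is $1/(m(m+1))$ times its weight in any facet containing it. This gives the $L^2$-bound. The gradient bound follows from~\eqref{eq:inverse}.
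\end{proof}

For $w\in\V$, set $\A_{\DG}w=\sum_z\psi_z\A_{\Omega_z}w$, using on each patch a degree $m\simeq p$. This map fixes $\V\cap X$, and so extends by the identity on~$X$ to a linear operator $\A_{\DG}:\W\to X$. By Lemma~\ref{lm:avg},
\begin{equation}\label{eq:A}
\|w-\A_{\DG}w\|_\eps\lesssim J(w)\qquad\forall w\in\W.
\end{equation}
Only linearity and~\eqref{eq:A} are used below, so the operator of~\cite[Lemma~3.1]{HW} may be taken instead.

\subsection{Linear $hp$--DG Approximation}

Fix $\theta\in[-1,1]$ and $C_\sigma\ge0$. Given $u_n\in\V$, the NDG method of~\cite{HW} seeks $u_{n+1}\in\V$ such that, in the notation~\eqref{eq:hat},
\begin{multline}\label{eq:ndg}
(\hu_{n+1},v)_\eps-\int_\Gamma\big\{\avg{\eps\nabla\hu_{n+1}}\cdot\jmp v+\theta\jmp{\hu_{n+1}}\cdot\avg{\eps\nabla v}\big\}\\
+C_\sigma\int_\Gamma\eps\sigma\jmp{\hu_{n+1}}\cdot\jmp v=\int_\Omega g_nv\qquad\forall v\in\V.
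\end{multline}
From now on, $u_n$ and $u_{n+1}$ denote any two discrete functions related in this way.

\section{$hp$--Version \emph{A Posteriori} Analysis}\label{sec:apost}

\subsection{The DG Residual}

For $w\in\V$, the residual of~\cite{HW} and its norm are given by
\[
\dprod{\R(w),v}=\dprod{r(w),\A_{\DG}v}+C_\sigma\int_\Gamma(\eps\sigma+\sigma^{-1})\jmp w\cdot\jmp v,\qquad
\NNN{\R(w)}=\sup_{0\ne v\in\W}\frac{\dprod{\R(w),v}}{\|v\|_{\DG}} .
\]

\begin{proposition}\label{pr:res}
For every $w\in\V$,
\begin{equation}\label{eq:resequiv}
\NNN{\R(w)}\simeq\|r(w)\|_*+C_\sigma J(w).
\end{equation}
Furthermore, let $u\in X$ be a weak solution of~\eqref{eq:PDE}, put $c=\int_0^1f'(w+t(u-w))\,\mathsf{d}t$, and suppose that
\begin{equation}\label{eq:stab}
|c|\le K,\qquad\|v\|_\eps\le M\|\rho(v,cv)\|_*\quad\forall v\in X.
\end{equation}
Then, for all $\widetilde w\in X$ and $\omega\subseteq\Omega$,
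\begin{equation}\label{eq:error}
\begin{split}
\|u-w\|_\eps&\le M\|r(w)\|_*+\big(1+M(1+K)\big)\|w-\widetilde w\|_\eps,\\
\|r(w)\|_{*,\omega}&\le(1+K)\|u-w\|_{\eps,\omega}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The upper bound in~\eqref{eq:resequiv} follows from $\|\A_{\DG}v\|_\eps\lesssim\|v\|_{\DG}$. By~\eqref{eq:A}, $\A_{\DG}$ is the identity on~$X$, so testing with $v\in X$ gives $\|r(w)\|_*\le\NNN{\R(w)}$. The function $v=w-\A_{\DG}w$ satisfies $\A_{\DG}v=0$, $\jmp v=\jmp w$, and $\|v\|_{\DG}\lesssim J(w)$. Testing with it gives $C_\sigma J(w)\lesssim\NNN{\R(w)}$.

Next, $r(w)=r(w)-r(u)=\rho(w-u,c(w-u))$, which implies the second bound in~\eqref{eq:error}. For the first, apply~\eqref{eq:stab} to $v=\widetilde w-u$, for which $\rho(v,cv)=r(w)+\rho(\widetilde w-w,c(\widetilde w-w))$, and use the triangle inequality.
\end{proof}

Under the hypotheses $|f'|\le K$ and $-f'\ge\varrho_0>-1$ of~\cite[Proposition~4.1]{HW}, condition~\eqref{eq:stab} holds with $M^{-1}=1+\min(0,\varrho_0)$. It also holds if $u$ is a bounded solution with invertible linearisation and $w$ is close enough to~$u$ in~$L^\infty(\Omega)$, although $M$ may then depend on~$\eps$. Our bounds on the residual do not require~\eqref{eq:stab}.

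\subsection{Polynomial Estimates on the Reference Cube}

Let $L_m$ be the Legendre polynomials on $(0,1)$, so that $L_m(1)=1$, $L_m(0)=(-1)^m$, and
\[
\|L_m\|^2=(2m+1)^{-1},\qquad\|L_m'\|^2=2m(m+1),\qquad L_{m+1}'-L_{m-1}'=2(2m+1)L_m .
\]
Let $\Sj_m$ be the $L^2$-projection onto~$\PP_m$. For integers $q,s\ge1$, define
\[
\VP=\frac1q\sum_{m=q}^{2q-1}\Sj_m,\qquad\zeta_s=\frac1{2s}\sum_{m=s+1}^{2s}(-1)^m(L_m-L_{m+1})\in\PP_{2s+1}.
\]
The operator~$\VP$ is a self-adjoint contraction in~$L^2$ that reproduces~$\PP_q$ and commutes with the reflection $x\mapsto1-x$. From the above identities,
\begin{equation}\label{eq:zeta}
\zeta_s(0)=1,\qquad\zeta_s(1)=0,\qquad\zeta_s\perp\PP_s,\qquad\|\zeta_s\|\le s^{-1},\qquad\|\zeta_s'\|\lesssim s .
\end{equation}
We consider the two spaces $H^{\mathrm D}=H^1_0(0,1)$ and $H^{\mathrm N}=\{y\in H^1(0,1):y(1)=0\}$.

\begin{lemma}\label{lm:1d}
For $y\in H^1(0,1)$ and $a\in\{0,1\}$,
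\begin{equation}\label{eq:VP}
\|(\VP y)'\|+q|(y-\VP y)(a)|\lesssim\|\Sj_{2q}y'\|.
\end{equation}
Moreover, for $H\in\{H^{\mathrm D},H^{\mathrm N}\}$ there is a linear map $\Pj:L^2(0,1)\to H\cap\PP_{2q+1}$ such that $y-\Pj y\perp\PP_q$ and $\|\Pj y\|\lesssim\|y\|$ for all~$y$, and
\begin{equation}\label{eq:P}
\|(\Pj y)'\|+q|(y-\Pj y)(0)|\lesssim\|y'\|\qquad\forall y\in H.
\end{equation}
\end{lemma}

\begin{proof}
Expand $y'=\sum_j2(2j+1)c_jL_j$. For $m\ge1$, the series $\sum_{j\ge m}c_j(L_{j+1}-L_{j-1})$ converges in $H^1_0(0,1)$. It equals $y-y_m$, where $y_m\in\PP_m$ and $y_m'=\Sj_{m-1}y'$. Hence $\Sj_my=y_m-c_mL_{m-1}-c_{m+1}L_m$, and therefore
\[
\|(\Sj_my)'\|\lesssim\|\Sj_{m-1}y'\|+m(|c_m|+|c_{m+1}|),\qquad|(y-\Sj_my)(a)|\le|c_m|+|c_{m+1}|.
\]
Averaging over $q\le m<2q$ gives~\eqref{eq:VP}, because
\[
\sum_{m=q}^{2q}|c_m|\le\Big(\sum_{m=q}^{2q}(2m+1)c_m^2\Big)^{1/2}\le\|\Sj_{2q}y'\|.
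\]
Now set $\Pj y=\VP y-\sum_a(\VP y)(a)\,\zeta_q(|\cdot-a|)$, where $a$ runs over the endpoints at which the functions in~$H$ vanish. By~\eqref{eq:zeta}, $\Pj y\in H$ and $y-\Pj y\perp\PP_q$. The $L^2$-bound follows from~\eqref{eq:zeta} and the estimate $|(\VP y)(a)|\le2q\|y\|$, cf.~\eqref{eq:inverse}. If $y\in H$, then \eqref{eq:VP} gives $|(\VP y)(a)|\lesssim q^{-1}\|y'\|$ at these endpoints, and~\eqref{eq:P} follows.
\end{proof}

For $0\le k\le d$, let $\widehat H_k$ be the space of functions in $H^1(\hQ)$ that vanish on $\{x_i=1\}$ for all~$i$, and on $\{x_i=0\}$ for $i\le k$. Thus direction~$i$ is associated with $H^{\mathrm D}$ if $i\le k$, and with $H^{\mathrm N}$ otherwise. In each direction, choose a basis of $H\cap\PP_{2q+1}$ with
\begin{equation}\label{eq:eig}
\int_0^1\phi_i\phi_j=\delta_{ij},\qquad\int_0^1\phi_i'\phi_j'=\lambda_j\delta_{ij}.
\end{equation}
Put $\phi_{\bm j}=\phi_{j_1}\otimes\dots\otimes\phi_{j_d}$ and $\lambda_{\bm j}=\lambda_{j_1}+\dots+\lambda_{j_d}$. For $\mu>0$, equip $\widehat H_k$ with the norm $\|y\|_\mu^2=\|y\|^2+\mu^2\|\nabla y\|^2$, and denote the dual norm by $\|\cdot\|_{\mu,*}$.

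\begin{lemma}\label{lm:cube}
Let $\dprod{\ell,y}=\int_{\hQ}Gy+\sum_{i>k}\int_{\{x_i=0\}}G_iy$ for $y\in\widehat H_k$, where $G,G_i\in\QQ_q$. Then, uniformly in $\mu$ and~$q$,
\begin{equation}\label{eq:cube}
\|\ell\|_{\mu,*}^2\simeq\sum_{\bm j}\frac{\dprod{\ell,\phi_{\bm j}}^2}{1+\mu^2\lambda_{\bm j}}+\sum_{i>k}\frac{\|G_i\|^2}{\mu+\mu^2q^2},\qquad
\|G\|\lesssim(1+\mu q^2)\|\ell\|_{\mu,*}.
\end{equation}
\end{lemma}

\begin{proof}
The functions~$\phi_{\bm j}$ are orthogonal with respect to $\|\cdot\|_\mu$. Hence the first sum is the squared norm of the restriction of~$\ell$ to $\widehat H_k\cap\QQ_{2q+1}$, and is at most $\|\ell\|_{\mu,*}^2$.

Let $\Pj_i$ be the operator of Lemma~\ref{lm:1d} in direction~$i$, and let $\bm{\Pj}=\Pj_1\cdots\Pj_d$. For $y\in\widehat H_k$ we have $\bm{\Pj}y\in\widehat H_k\cap\QQ_{2q+1}$ and $\|\bm{\Pj}y\|_\mu\lesssim\|y\|_\mu$. Since each $\Pj_i$ preserves moments up to degree~$q$,
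\[
\dprod{\ell,y}=\dprod{\ell,\bm{\Pj}y}+\sum_{i>k}\int_{\{x_i=0\}}G_i(y-\Pj_iy).
\]
On almost every line in direction~$i$, the function $e=y-\Pj_iy$ satisfies $q^2|e(0)|^2\lesssim\|y'\|^2$ by~\eqref{eq:P}. Since $e(1)=0$, it also satisfies $|e(0)|^2\le2\|e\|\|e'\|\lesssim\|y\|\|y'\|$. Thus
\[
(\mu+\mu^2q^2)\big\|(y-\Pj_iy)|_{x_i=0}\big\|^2\lesssim\|y\|_\mu^2 ,
\]
and the upper bound on $\|\ell\|_{\mu,*}$ follows.

To bound~$G_i$, let $s=\max(q,\lceil\mu^{-1/2}\rceil)$ and $y=\zeta_s(x_i)\,\big(\prod_{l\ne i}\Pj_l\big)G_i\in\widehat H_k$. As $\zeta_s\perp\PP_q$, only the facet $\{x_i=0\}$ contributes to $\dprod{\ell,y}$, and $\dprod{\ell,y}=\|G_i\|^2$. By~\eqref{eq:inverse} and~\eqref{eq:zeta},
\[
\|y\|_\mu^2\lesssim\big(s^{-2}(1+\mu^2q^4)+\mu^2s^2\big)\|G_i\|^2\lesssim(\mu+\mu^2q^2)\|G_i\|^2 .
\]
Hence $\|G_i\|^2\lesssim(\mu+\mu^2q^2)\|\ell\|_{\mu,*}^2$. Finally, apply to~$G$ the operator~$\Pj$ for $H^{\mathrm D}$ in every direction. The result $y\in H^1_0(\hQ)$ satisfies $\dprod{\ell,y}=\|G\|^2$ and $\|y\|_\mu\lesssim(1+\mu q^2)\|G\|$, which gives the last bound.
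\end{proof}

\subsection{A Stable Splitting over Faces}

Let $F$ be a face of dimension~$k$, and let $h_F$ be the diameter of~$\omega_F$. Write $x=(x',x'')\in(0,1)^k\times(0,1)^{d-k}$, and fix a multilinear parametrisation~$\Psi_F$ of~$F$. Let $\CC_F$ be the set of all charts~$\Psi$ of cells in~$\omega_F$ with $\Psi(x',0)=\Psi_F(x')$. Each such cell has $(d-k)!$ charts in~$\CC_F$, which differ by permutations of~$x''$.

Denote by~$\FF$ the set of all faces, cells included, that are not contained in~$\partial\Omega$. For $F\in\FF$ and $y\in\widehat H_k$, define $\Ext_Fy$ to be zero outside~$\omega_F$, and
\[
\Ext_Fy|_Q=\frac1{(d-k)!}\sum_{\Psi\in\CC_F:\ \Psi(\hQ)=Q}y\circ\Psi^{-1},\qquad Q\subset\omega_F .
\]
In other words, $y$ is symmetrised in~$x''$ and then copied to every cell around~$F$. By symmetry, the traces match on the facets that contain~$F$; on all other facets they vanish. Hence
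\begin{equation}\label{eq:E}
\Ext_Fy\in X,\qquad\|\Ext_Fy\|_\eps\lesssim h_F^{d/2}\|y\|_{\mu_F},\qquad\text{where }\mu_F=\eps^{1/2}/h_F .
\end{equation}

\begin{lemma}\label{lm:split}
Every $v\in X$ can be written as $v=\sum_{F\in\FF}\Ext_Fy_F$, with $y_F\in\widehat H_{\dim F}$ and
\[
\sum_{F\in\FF}h_F^d\|y_F\|^2\lesssim\|v\|_0^2,\qquad\sum_{F\in\FF}h_F^{d-2}\|\nabla y_F\|^2\lesssim B^2:=\|\nabla v\|_0^2+\|h^{-1}v\|_0^2 .
\]
\end{lemma}

\begin{proof}
In a cell with reference coordinates~$x$, let $t_1\ge\dots\ge t_d$ be the numbers $\min(x_i,1-x_i)$ in decreasing order, and let $t_0=1/2$. These functions do not depend on the chart. For $0\le k\le d$, put
\[
b(x')=\min\big\{\tfrac12,\ x_1,1-x_1,\dots,x_k,1-x_k\big\},\qquad U_k=\{x\in\hQ:|x''|_\infty<b(x')\},
\]
where $|x''|_\infty=0$ if $k=d$. Up to null sets, each cell is partitioned into the sets $\Psi(U_k)$, $\Psi\in\CC_F$, one for each of its $k$-dimensional faces~$F$. On such a set, $t_k=b(x')$ and, if $k<d$, $t_{k+1}=|x''|_\infty$.

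Starting from $v_0=v$, we construct functions $v_k\in X$ with
\begin{equation}\label{eq:ind}
\|v_k\|_0\lesssim\|v\|_0,\qquad\|\nabla v_k\|_0+\|(ht_k)^{-1}v_k\|_0\lesssim B .
\end{equation}
Suppose that $v_k$ is given, and let $F$ be a face of dimension~$k$. If $F\in\FF$, let $\bar v_F$ be the mean of the functions $v_k\circ\Psi$, $\Psi\in\CC_F$; if $F\subset\partial\Omega$, let $\bar v_F=0$. Define
\[
y_F=\chi\,\bar v_F,\qquad\chi=\big(1-|x''|_\infty/b(x')\big)_+ .
\]
The cut-off~$\chi$ is locally Lipschitz, vanishes outside~$U_k$, and satisfies $|\nabla\chi|\lesssim1/b$. Thus~\eqref{eq:ind} shows that $y_F\in H^1(\hQ)$, and that the asserted bounds hold for the sums over the $k$-dimensional faces. Moreover, $y_F/b\in L^2(\hQ)$, and on~$U_k$ the distance to the facets on which functions in~$\widehat H_k$ vanish is at least~$b$. Hence $y_F$ has zero trace on these facets, that is, $y_F\in\widehat H_k$.

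Let $v_{k+1}=v_k-\sum_F\Ext_Fy_F\in X$, where the sum is over the $k$-dimensional faces in~$\FF$. If $k=d$, then $v_{d+1}=0$ and the construction is complete. Let $k<d$. The bounds on $\|v_{k+1}\|_0$ and $\|\nabla v_{k+1}\|_0$ follow from those on~$y_F$. Since $y_F$ is symmetric in~$x''$, we have, for every $k$-dimensional face~$F$ and every $\Psi\in\CC_F$,
\[
\frac{v_{k+1}}{t_{k+1}}\circ\Psi=\frac{v_k\circ\Psi-\bar v_F}{|x''|_\infty}+\frac{\bar v_F}{b}\qquad\text{on }U_k .
\]
The last term is controlled by~\eqref{eq:ind}. It therefore suffices to prove that
\begin{equation}\label{eq:hardy}
\bigg\|\frac{v_k\circ\Psi-\bar v_F}{|x''|_\infty}\bigg\|\lesssim\sum_{\Psi'\in\CC_F}\|\nabla(v_k\circ\Psi')\|.
\end{equation}
Any two charts in~$\CC_F$ are joined by a chain of bounded length, in which consecutive charts $\Psi_1,\Psi_2$ either differ by the exchange of two variables $x_i,x_j$ with $i,j>k$, or coincide on $\{x_d=0\}$. The difference $e=v_k\circ\Psi_1-v_k\circ\Psi_2$ then vanishes on $\{x_i=x_j\}$ or on $\{x_d=0\}$. Hardy's inequality on lines parallel to a coordinate axis gives $\|e/(x_i-x_j)\|\le2\|\partial_ie\|$ or $\|e/x_d\|\le2\|\partial_de\|$, respectively. Both $|x_i-x_j|$ and $x_d$ are at most $|x''|_\infty$, so~\eqref{eq:hardy} follows for $F\in\FF$. If $F\subset\partial\Omega$, we join $\Psi$ to a chart~$\Psi'$ that maps $\{x_d=0\}$ into~$\partial\Omega$, and apply Hardy's inequality once more, to $v_k\circ\Psi'$.
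\end{proof}

\subsection{Two-Sided \emph{A Posteriori} Residual Bound}\label{sec:twosided}

Fix an integer $\nu\ge1$, and let $\Pi$ be the $L^2$-projection onto the DG space with degrees~$\nu p_\kappa$. For $g\in L^2(\Omega)$, define the data oscillation by
\[
\osc(g;\omega)^2=\sum_{\kappa\cap\omega\ne\emptyset}\alpha_\kappa^2\|g-\Pi g\|_{0,\kappa}^2,\qquad\alpha_\kappa=\min\big(1,\eps^{-1/2}h_\kappa p_\kappa^{-1}\big),
\]
and write $\osc(g)=\osc(g;\Omega)$. We have $\|v-\Pi v\|_{0,\kappa}\le h_\kappa p_\kappa^{-1}\|\nabla v\|_{0,\kappa}$. Indeed, the Legendre operator of~$\kappa$ (see~\cite{BS} for simplices) has eigenvalues larger than~$p_\kappa^2$ on the kernel of~$\Pi$, and its quadratic form is at most $h_\kappa^2\|\nabla v\|_{0,\kappa}^2$. Therefore,
\begin{equation}\label{eq:osc}
\|\rho(w,g)-\rho(w,\Pi g)\|_{*,\omega}\le\osc(g;\omega).
\end{equation}
If $f$ is a polynomial in all its arguments, then $\osc(f(w))=0$ for a suitable~$\nu$. For the Ginzburg--Landau nonlinearity, $\nu=3$ suffices.

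Let $w\in\V$ and $\ell=\rho(w,\Pi g)$. Integration by parts gives
\begin{equation}\label{eq:dens}
\dprod{\ell,v}=\sum_Q\int_QR_Qv+\sum_F\int_FR_Fv,\qquad R_Q=-\eps\Delta w+w-\Pi g,\quad R_F=\eps\jmp{\nabla w},
\end{equation}
where $F$ runs over the interior facets. Let $\hR_Q$ and $\hR_F$ be the pull-backs of $R_Q$ and~$R_F$ under a chart, multiplied by the volume and surface Jacobians, respectively. These are polynomials. For $Q\subset\kappa$, put $q_Q=\nu p_\kappa$ if $Q=\kappa$, and $q_Q=d(\nu p_\kappa+1)$ otherwise. For any face~$F$, put $q_F=\max_{Q\subset\omega_F}q_Q$. Then $\hR_Q\in\QQ_{q_Q}$ and $\hR_F\in\QQ_{q_F}$.

For each $F\in\FF$ we define the indicator
\begin{equation}\label{eq:eta}
\eta_F(w,g)^2=\sum_{\bm j}\frac{\dprod{\ell,\Ext_F\phi_{\bm j}}^2}{h_F^d+\eps h_F^{d-2}\lambda_{\bm j}}+\frac{\eps^2\|\jmp{\nabla w}\|_{0,F}^2}{\eps^{1/2}+\eps q_F^2/h_F}.
\end{equation}
Here $\phi_{\bm j}$ and $\lambda_{\bm j}$ are taken with $k=\dim F$ and $q=q_F$, and the last term is present only if $F$ is a facet. The one-dimensional eigenpairs~\eqref{eq:eig} depend on~$q$ alone, and can be tabulated. The sum in~\eqref{eq:eta} is then evaluated by one-dimensional transforms in $\mathcal{O}(p^{d+1})$ operations. We also introduce the lowest-order contribution
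\[
\eta_0(w,g)=\sup\{\dprod{\ell,v}:v\in\Vc,\ \|v\|_\eps\le1\}.
\]
In general, its evaluation takes one positive definite solve in~$\Vc$.

\begin{proposition}\label{pr:dual}
Let $w\in\V$, $g\in L^2(\Omega)$, and $\ell=\rho(w,\Pi g)$. Then
\[
\eta_F(w,g)\lesssim\|\ell\|_{*,\omega_F}\quad\forall F\in\FF,\qquad\|\ell\|_*^2\simeq\eta_0(w,g)^2+\sum_{F\in\FF}\eta_F(w,g)^2 .
\]
\end{proposition}

\begin{proof}
Let $N_F=h_F^{-d/2}\|\ell\circ\Ext_F\|_{\mu_F,*}$. By~\eqref{eq:E}, $N_F\lesssim\|\ell\|_{*,\omega_F}$. Pulling back~\eqref{eq:dens}, and moving the symmetrisation onto the densities, we see that $\ell\circ\Ext_F$ has the form considered in Lemma~\ref{lm:cube}, with $q=q_F$. Each~$G_i$ is a combination, with bounded coefficients and permuted variables, of the densities $\hR_{F'}$ of the facets $F'\supseteq F$. If $F$ is a facet, then $G_d=\hR_F$. Since $\|\hR_{F'}\|^2\simeq h_F^{d-1}\|R_{F'}\|_{0,F'}^2$ and $q_{F'}\le q_F$, Lemma~\ref{lm:cube} yields
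\[
\eta_F^2\lesssim N_F^2\lesssim\eta_F^2+\sum_{\text{facets }F'\supseteq F}\eta_{F'}^2 .
\]
This proves the local bound. The global lower bound follows from~\eqref{eq:overlap} and $\eta_0\le\|\ell\|_*$.

For the upper bound, let $v\in X$, and apply Lemma~\ref{lm:split} to $v-\mathsf{I}_0v$. By~\eqref{eq:clement}, the resulting functions satisfy
\[
\sum_{F\in\FF}h_F^d\|y_F\|_{\mu_F}^2\lesssim\|v-\mathsf{I}_0v\|_\eps^2+\eps\|h^{-1}(v-\mathsf{I}_0v)\|_0^2\lesssim\|v\|_\eps^2 .
\]
Hence,
\[
\dprod{\ell,v}\le\eta_0\|\mathsf{I}_0v\|_\eps+\sum_{F\in\FF}N_Fh_F^{d/2}\|y_F\|_{\mu_F}\lesssim\Big(\eta_0^2+\sum_{F\in\FF}\eta_F^2\Big)^{1/2}\|v\|_\eps .\qedhere
\]
\end{proof}

We can now state our first main result. For $w\in\V$, let
\[
\EE(w)^2=\eta_0(w,f(w))^2+\sum_{F\in\FF}\eta_F(w,f(w))^2+C_\sigma^2J(w)^2 .
\]
For an NDG step, define the discretisation and linearisation estimators
\begin{align*}
\EE_n^2&=\sum_{F\in\FF}\eta_F(\hu_{n+1},g_n)^2+C_\sigma^2J(\hu_{n+1})^2,\\
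\delta_n&=(1-\Delta t_n)\big(\EE(u_n)+\osc(f(u_n))\big)+\|T_n\|_0 .
\end{align*}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. The following bounds hold with constants independent of $\eps$, $h$, $p$, $f$, and~$C_\sigma$.

{\rm(a)} For every $w\in\V$, and in particular for every NDG iterate,
\[
\NNN{\R(w)}\lesssim\EE(w)+\osc(f(w)),\qquad\EE(w)\lesssim\NNN{\R(w)}+\osc(f(w)),
\]
and
\[
\eta_F(w,f(w))\lesssim\|r(w)\|_{*,\omega_F}+\osc(f(w);\omega_F)\qquad\forall F\in\FF.
\]

{\rm(b)} If $\Vc\subset\V$ and $C_\sigma\ge1$, then the iterates of~\eqref{eq:ndg} satisfy
\[
\NNN{\R(u_{n+1})}\lesssim\EE_n+\delta_n+\osc(g_n),\qquad\EE_n\lesssim\NNN{\R(u_{n+1})}+\delta_n+\osc(g_n).
\]
\end{theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{pr:dual}, \eqref{eq:osc}, and~\eqref{eq:resequiv}.

For (b), take $v\in\Vc$ in~\eqref{eq:ndg}. Since $\jmp v=0$ and $\Pi v=v$, the inverse trace inequality gives
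\[
\dprod{\rho(\hu_{n+1},\Pi g_n),v}=\theta\int_\Gamma\jmp{\hu_{n+1}}\cdot\avg{\eps\nabla v}\lesssim J(\hu_{n+1})\|v\|_\eps .
\]
Thus $\eta_0(\hu_{n+1},g_n)\lesssim J(\hu_{n+1})$. Consider the seminorm $\mathcal{N}(w,g)=\|\rho(w,g)\|_*+C_\sigma J(w)$. By Proposition~\ref{pr:dual} and~\eqref{eq:osc},
\[
\mathcal{N}(\hu_{n+1},g_n)+\osc(g_n)\simeq\EE_n+\osc(g_n).
\]
By~\eqref{eq:split}, \eqref{eq:resequiv}, and part (a),
\[
\big|\mathcal{N}(u_{n+1},f(u_{n+1}))-\mathcal{N}(\hu_{n+1},g_n)\big|\le(1-\Delta t_n)\mathcal{N}(u_n,f(u_n))+\|T_n\|_0\lesssim\delta_n .
\]
Applying~\eqref{eq:resequiv} to $u_{n+1}$ completes the proof.
\end{proof}

\begin{remark}
For an undamped step, part (b) requires no solve, local or global. For $C_\sigma<1$, its upper bound remains valid with $J$ in place of $C_\sigma J$ in~$\EE_n$. The quantities $\EE_n$ and~$\delta_n$ can replace their counterparts in the adaptive scheme~\cite[Algorithm~5.1]{HW}. If $\delta_n+\osc(g_n)\le\Lambda\EE_n$, with $\Lambda$ below a threshold independent of $\eps$, $h$, and~$p$, then $\EE_n\simeq\NNN{\R(u_{n+1})}$.
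\end{remark}

\begin{remark}
Suppose that~\eqref{eq:stab} holds, and replace $C_\sigma$ by~$1$ in~$\EE(w)$. By~\eqref{eq:error} with $\widetilde w=\A_{\DG}w$, part (a) then holds with $\|u-w\|_{\DG}$ and $\|u-w\|_{\eps,\omega_F}$ in place of $\NNN{\R(w)}$ and $\|r(w)\|_{*,\omega_F}$. The constants now depend also on $K$ and~$M$.
\end{remark}

\begin{remark}\label{rm:sharp}
The estimator of~\cite{HW} can exceed the residual by a factor of order~$p$, even for polynomial data. Let $\Omega=(0,1)^2$ be a single element, let $\eps=1$, and let $f=f(x_1)$ be orthogonal to~$\PP_p$. Then $u_n=u_{n+1}=0$ solves~\eqref{eq:ndg} with $\Delta t_n=1$. The estimator of~\cite{HW} reduces to $\alpha_\kappa\|f\|_0\simeq p^{-1}\|f\|_0$, while $\NNN{\R(0)}\simeq\|f\|_*$.

First take $f=Z'$, with $Z=\zeta_p-\zeta_{4p}$. Then $f\perp\PP_p$ and $\|f\|_*\le\|Z\|\le2/p$. From $\zeta_s'(0)=-s^{-1}\sum_{m=s+1}^{2s}(m+1)^2$ we obtain $|f(0)|\ge3(2p+1)^2$, and so $\|f\|_0\ge p$ by~\eqref{eq:inverse}. Thus $\|f\|_*\le2p^{-2}\|f\|_0$. Next take $f=L_{p+1}$. Testing with $(L_{p+1}-L_{p+3})(x_1)\,x_2(1-x_2)$ gives $\|f\|_*\gtrsim p^{-1}\|f\|_0$. Hence no choice of the weight~$\alpha_\kappa$ is robust for both examples. In contrast, with $\nu=8$ there is no oscillation, and $\EE(0)\simeq\|f\|_*$ in both cases.
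\end{remark}

\section{Guaranteed $hp$--Version Bounds}\label{sec:guar}

We now remove the unknown constant from the upper bound. The framework, going back to Prager and Synge~\cite{PS}, is the patchwise reconstruction of fluxes and potentials of~\cite{BPS,EV15,SV}. In the strongly reaction-dominated regime we use layer functions, as in~\cite{AB}; that piecewise polynomial fluxes do not suffice there without additional weights is shown in~\cite{SV}.

\subsection{Local Reconstructions}

Let $w\in\V$ and $\ell=\rho(w,\Pi f(w))$. Let $e_0\in\Vc$ solve $(e_0,v)_\eps=\dprod{\ell,v}$ for all $v\in\Vc$. Then $\widetilde\ell=\rho(w-e_0,\Pi f(w))$ vanishes on~$\Vc$, and
\begin{equation}\label{eq:pyth}
\|\ell\|_*^2=\|e_0\|_\eps^2+\|\widetilde\ell\|_*^2 .
\end{equation}
For each~$z$, define $\dprod{\ell_z,y}=\dprod{\widetilde\ell,\psi_zy}$ for $y\in H(\Omega_z)$. This functional has a representation as in~\eqref{eq:dens}, which involves only the cells of~$\Omega_z$ and the facets shared by two of them. Denote its pulled-back densities by $\hR^z_Q$ and~$\hR^z_F$. Fix $q=q_z\simeq p$ such that they belong to~$\QQ_q$ and such that $w$ has degree~$q$ on~$\Omega_z$. Let $h_z$ be the diameter of~$\Omega_z$, and put $\mu=\eps^{1/2}/h_z$.

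We call a pair $(a,\bm\tau)\in L^2(\Omega_z)\times L^2(\Omega_z)^d$ \emph{equilibrated} if
\begin{equation}\label{eq:equil}
\dprod{\ell_z,v}=\int_{\Omega_z}\{av+\bm\tau\cdot\nabla v\}\qquad\forall v\in X .
\end{equation}
On a cell with chart~$\Psi$, the integral equals $\int_{\hQ}\{\widehat a\,\widehat v+\widehat{\bm\tau}\cdot\nabla\widehat v\}$, where
\[
\widehat v=v\circ\Psi,\qquad\widehat a=|\det D\Psi|\,a\circ\Psi,\qquad\widehat{\bm\tau}=|\det D\Psi|\,(D\Psi)^{-1}\bm\tau\circ\Psi .
\]
We construct an equilibrated pair $(a_z,\bm\tau_z)$ and a potential $w_z\in H(\Omega_z)$ as follows.

\subsubsection*{Case I: $\mu q^2\ge1$}
Let $(a_z,\bm\tau_z)$ minimise $\|a\|_{0,\Omega_z}^2+\eps^{-1}\|\bm\tau\|_{0,\Omega_z}^2$ among the equilibrated pairs with $\widehat a\in\QQ_{2q}$ and $\widehat{\bm\tau}\in\QQ_{2q}^d$ on each cell. After integration by parts, \eqref{eq:equil} consists of finitely many linear equations for the divergence and the normal jumps of~$\bm\tau$. Their solvability is part of Proposition~\ref{pr:local}. Let $w_z$ minimise $\|w-y\|_{\eps,\Omega_z}$ among all $y\in H(\Omega_z)$ of degree~$2q$.

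\subsubsection*{Case II: $\mu q^2<1$}
Let $\xi(t)=(1-t/\mu)_+$. Start from $\widehat a=\hR^z_Q$ and $\widehat{\bm\tau}=\bm0$ on each cell. For each facet~$F$ shared by two cells of~$\Omega_z$, choose one of these cells and a chart that maps $\{x_d=0\}$ onto~$F$. On that cell, add $-\xi'(x_d)\hR^z_F$ to~$\widehat a$, and $-\xi(x_d)\hR^z_F\bm e_d$ to~$\widehat{\bm\tau}$. The resulting pair $(a_z,\bm\tau_z)$ is equilibrated, since $\xi(0)=1$ and $\xi(1)=0$. Set
\[
w_z=w-\xi(t_d)\,(w-\A_{\Omega_z}w),
\]
where $t_d$ is the distance to the cell boundary in reference coordinates, and $\A_{\Omega_z}$ is taken with $m=q$. On all facets, $w_z$ agrees with $\A_{\Omega_z}w$; thus $w_z\in H(\Omega_z)$.

\medskip
Extending $a_z$ and $\bm\tau_z$ by zero, we define
\begin{gather*}
\Theta_z^2=\|a_z\|_0^2+\eps^{-1}\|\bm\tau_z\|_0^2,\qquad
\Theta^2=\|e_0\|_\eps^2+\Big\|\sum_za_z\Big\|_0^2+\eps^{-1}\Big\|\sum_z\bm\tau_z\Big\|_0^2,\\
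\widetilde w=\sum_z\psi_zw_z\in X,\qquad\bar J_z^2=\eps h_z^{-d}\sum_{F\in\FF(\Omega_z)}\Big|\int_F\jmp w\Big|^2,\qquad\bar J^2=\sum_z\bar J_z^2 .
\end{gather*}
The quantity $\bar J\lesssim J(w)$ involves only the means of the jumps, and no power of~$p$.

\subsection{Robustness of the Reconstructions}

A dilation by $1/h_z$ replaces $\eps$ by~$\mu^2$, and multiplies both sides of each estimate in Proposition~\ref{pr:local} by the same factor. For the local analysis we may therefore assume that $h_z=1$ and $\eps=\mu^2$. Physical and reference norms are then equivalent. We fix a chart~$\Psi_Q$ for each cell, and write $\Sj$ for the $L^2(\hQ)$-projection onto~$\QQ_{2q}$.

\begin{lemma}\label{lm:smooth}
Let $h_z=1$, let $v\in X$, and let $w^\circ$ have degree~$q$ on~$\Omega_z$. With $e_Q=(v-w^\circ)\circ\Psi_Q$, put
\[
D_0^2=\sum_{Q\subset\Omega_z}\|\Sj e_Q\|^2,\qquad D_1^2=\sum_{Q\subset\Omega_z}\|\Sj\nabla e_Q\|^2 .
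\]
Define $y$ by applying $\VP^{\otimes d}$ to~$v$ on each cell, and $y_F$ by applying $\VP^{\otimes(d-1)}$ to the trace of~$v$ on~$F$, both in reference coordinates. Then $\widetilde y=\A_{\Omega_z}y\in H(\Omega_z)$, taken with $m=2q$, satisfies
\begin{equation}\label{eq:sm1}
q^2\|y-\widetilde y\|_{0,\Omega_z}+q\sum_{F\in\FF(\Omega_z)}\|y_F-\widetilde y\|_{0,F}\lesssim D_1 .
\end{equation}
If $\mu q^2\ge1$, then also
\begin{equation}\label{eq:sm2}
\|w^\circ-\widetilde y\|_{\eps,\Omega_z}\lesssim D_0+\mu D_1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\VP$ reproduces~$\PP_q$, the pull-back of $y-w^\circ$ from~$Q$ is $\VP^{\otimes d}e_Q$. On a facet~$F$ corresponding to $\{x_i=0\}$ or $\{x_i=1\}$, the pull-back of $y_F-y|_Q$ is the trace of $\big(\prod_{l\ne i}\VP_l\big)(e_Q-\VP_ie_Q)$. We apply~\eqref{eq:VP} in direction~$i$, and use $\VP=\VP\Sj_{2q}$ and $\|\VP\|\le1$ in the other directions. This gives
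\[
\|y-w^\circ\|_{0,\Omega_z}\lesssim D_0,\qquad\|\nabla(y-w^\circ)\|_{0,\Omega_z}\lesssim D_1,\qquad\|y_F-y|_Q\|_{0,F}\lesssim q^{-1}D_1 .
\]
The function~$y_F$ does not depend on the chart, and vanishes if $F\subset\partial\Omega$. Hence $\|\jmp y\|_{0,F}\lesssim q^{-1}D_1$ for $F\in\FF(\Omega_z)$. By Lemma~\ref{lm:avg}, $q^2\|y-\widetilde y\|_{0,\Omega_z}+\|\nabla(y-\widetilde y)\|_{0,\Omega_z}\lesssim D_1$. Now~\eqref{eq:sm1} follows from~\eqref{eq:inverse}, and~\eqref{eq:sm2} from $q^{-2}\le\mu$.
\end{proof}

\begin{proposition}\label{pr:local}
The local reconstructions are well defined, and
\[
\Theta_z\lesssim\|\widetilde\ell\|_{*,\Omega_z},\qquad\|\psi_z(w-w_z)\|_\eps\lesssim\inf_{v\in X}\|v-w\|_{\eps,\Omega_z}+\bar J_z .
\]
\end{proposition}

\begin{proof}
Let $h_z=1$, and let $N_z$ be the norm of~$\ell_z$ on $H(\Omega_z)$ with respect to $\|\cdot\|_{\eps,\Omega_z}$. If $\FF(\Omega_z)$ contains a boundary facet, then~\eqref{eq:PF} gives $\|\psi_zy\|_\eps\lesssim\|y\|_{\eps,\Omega_z}$ for $y\in H(\Omega_z)$. Otherwise $\psi_z\in\Vc$, so $\dprod{\ell_z,1}=0$, and we may first subtract the mean of~$y$. In both cases,
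\[
N_z\lesssim\|\widetilde\ell\|_{*,\Omega_z}.
\]
Applying Lemma~\ref{lm:cube} to $\ell_z\circ\Ext_Q$ and $\ell_z\circ\Ext_F$, we obtain
\begin{equation}\label{eq:densbound}
\|\hR^z_Q\|\lesssim(1+\mu q^2)N_z,\qquad\|\hR^z_F\|^2\lesssim(\mu+\mu^2q^2)N_z^2 .
\end{equation}

\emph{The flux in Case I.} Let $v\in X$, and use Lemma~\ref{lm:smooth} with $w^\circ=0$. As $\VP$ preserves moments up to degree~$q$, the value $\dprod{\ell_z,v}$ is unchanged if $v$ is replaced by~$y$ on the cells and by~$y_F$ on the facets. Hence, by~\eqref{eq:sm1}, \eqref{eq:sm2}, and~\eqref{eq:densbound},
\begin{align*}
|\dprod{\ell_z,v}|&\lesssim|\dprod{\ell_z,\widetilde y}|+\sum_Q\|\hR^z_Q\|\|y-\widetilde y\|_{0,Q}+\sum_F\|\hR^z_F\|\|y_F-\widetilde y\|_{0,F}\\
&\lesssim N_z(D_0+\mu D_1)+\mu q^2N_z\,q^{-2}D_1+\mu qN_z\,q^{-1}D_1\lesssim N_z(D_0+\mu D_1).
\end{align*}
Thus $v\mapsto\dprod{\ell_z,v}$ is a linear function, of norm $\lesssim N_z$, of the finite family of polynomials $(\Sj\widehat v_Q,\mu\Sj\nabla\widehat v_Q)_{Q\subset\Omega_z}$, where $\widehat v_Q=v\circ\Psi_Q$. The Riesz representation theorem provides $\widehat a_Q\in\QQ_{2q}$ and $\widehat{\bm\tau}_Q\in\QQ_{2q}^d$ with
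\[
\dprod{\ell_z,v}=\sum_Q\int_{\hQ}\{\widehat a_Q\widehat v_Q+\widehat{\bm\tau}_Q\cdot\nabla\widehat v_Q\}\quad\forall v\in X,\qquad
\sum_Q\big(\|\widehat a_Q\|^2+\mu^{-2}\|\widehat{\bm\tau}_Q\|^2\big)\lesssim N_z^2 .
\]
This pair is admissible in the minimisation problem, and so $\Theta_z\lesssim N_z$.

\emph{The flux in Case II.} Here $\|\xi'\|^2+\mu^{-2}\|\xi\|^2\lesssim\mu^{-1}$. By~\eqref{eq:densbound},
\[
\Theta_z^2\lesssim\sum_Q\|\hR^z_Q\|^2+\mu^{-1}\sum_F\|\hR^z_F\|^2\lesssim N_z^2 .
\]

\emph{The potential.} Let $v\in X$. We claim that
\begin{equation}\label{eq:pot}
\|w-w_z\|_{\eps,\Omega_z}\lesssim\|v-w\|_{\eps,\Omega_z}.
\end{equation}
In Case I, this follows from~\eqref{eq:sm2} with $w^\circ=w$, and the minimality of~$w_z$. In Case II, $w-w_z=\xi(t_d)e$, where $e=w-\A_{\Omega_z}w$ has degree~$q$. On the strip $\Sigma=\{t_d<\mu\}$, the inequalities~\eqref{eq:inverse} and $\mu q^2<1$ give $\|e\|_{\eps,\Sigma}^2\lesssim\mu q^2\|e\|_{0,\Omega_z}^2$. Using $\mu|\xi'|\le1$, Lemma~\ref{lm:avg}, and the multiplicative trace inequality with $\mu<1$, we find
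\[
\|w-w_z\|_{\eps,\Omega_z}^2\lesssim\mu q^2\|e\|_{0,\Omega_z}^2\lesssim\mu\sum_{F\in\FF(\Omega_z)}\|\jmp{w-v}\|_{0,F}^2\lesssim\|v-w\|_{\eps,\Omega_z}^2 .
\]
This proves~\eqref{eq:pot}. It remains to observe that
\[
\|\psi_z(w-w_z)\|_\eps\lesssim\|w-w_z\|_{\eps,\Omega_z}+\mu\|w-w_z\|_{0,\Omega_z}.
\]
If $\mu\le1$, the last term is bounded by the preceding one. If $\mu>1$, we are in Case I. Then either $\FF(\Omega_z)$ contains a boundary facet, or the constants belong to $H(\Omega_z)$, and minimality implies that $w-w_z$ has mean zero. In both situations, \eqref{eq:PF} gives $\mu\|w-w_z\|_{0,\Omega_z}\lesssim\|w-w_z\|_{\eps,\Omega_z}+\bar J_z$.
\end{proof}

This leads to our second main result.

\begin{theorem}\label{thm:guar}
Assume {\rm(A1)} and {\rm(A2)}. For every $w\in\V$,
\begin{equation}\label{eq:guar}
\|r(w)\|_*\le\Theta+\osc(f(w)).
\end{equation}
Conversely, with constants independent of $\eps$, $h$, $p$, and~$f$,
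\begin{equation}\label{eq:eff}
\begin{split}
\Theta&\lesssim\|r(w)\|_*+\osc(f(w)),\\
\Theta_z&\lesssim\|r(w)\|_{*,\Omega_z}+\|e_0\|_{\eps,\Omega_z}+\osc(f(w);\Omega_z).
\end{split}
\end{equation}
If, in addition, $u$ is a weak solution of~\eqref{eq:PDE} for which~\eqref{eq:stab} holds, then
\begin{align*}
\|u-w\|_\eps&\le M\big(\Theta+\osc(f(w))\big)+\big(1+M(1+K)\big)\|w-\widetilde w\|_\eps,\\
\Theta+\|w-\widetilde w\|_\eps&\lesssim(1+K)\|u-w\|_\eps+\bar J+\osc(f(w)).
\end{align*}
\end{theorem}

\begin{proof}
Summing~\eqref{eq:equil} over~$z$ gives $\dprod{\widetilde\ell,v}=\int_\Omega\{(\sum_za_z)v+(\sum_z\bm\tau_z)\cdot\nabla v\}$ for $v\in X$. By the Cauchy--Schwarz inequality and~\eqref{eq:pyth}, $\|\ell\|_*\le\Theta$, and~\eqref{eq:guar} follows from~\eqref{eq:osc}.

The local bound in~\eqref{eq:eff} follows from Proposition~\ref{pr:local}, \eqref{eq:osc}, and $\widetilde\ell=\ell-(e_0,\cdot)_\eps$. For the global bound, Proposition~\ref{pr:local}, \eqref{eq:overlap}, and~\eqref{eq:pyth} give
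\[
\Theta^2\lesssim\|e_0\|_\eps^2+\sum_z\Theta_z^2\lesssim\|e_0\|_\eps^2+\|\widetilde\ell\|_*^2=\|\ell\|_*^2 ,
\]
and we use~\eqref{eq:osc} again. The error bounds are consequences of~\eqref{eq:error}, the identity $w-\widetilde w=\sum_z\psi_z(w-w_z)$, and Proposition~\ref{pr:local} with $v=u$.
\end{proof}

\begin{remark}
Suppose that $f$ is independent of~$u$ and that $\Vc\subset\V$. If $w$ is the conforming Galerkin solution in $\V\cap X$, then $e_0=0$ and $\widetilde w=w$. Theorem~\ref{thm:guar} becomes
\[
\|u-w\|_\eps\le\Theta+\osc(f),\qquad\Theta_z\lesssim\|u-w\|_{\eps,\Omega_z}+\osc(f;\Omega_z),
\]
and all computations are local. This is the setting of~\cite{SV}, now with an efficiency constant independent of~$p$. Our local problems are larger than theirs by a fixed factor, and we make no claim about the $p$-robustness of their estimator.
\end{remark}

\section{Concluding Remarks}\label{sec:concl}

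We have shown that the residual of an $hp$--NDG approximation of~\eqref{eq:PDE} can be estimated from above and below, uniformly in the perturbation parameter, the mesh sizes, and the polynomial degrees. This can be done by a closed formula, or by local reconstructions that yield a guaranteed bound. The analysis is restricted to shape-regular meshes, and so does not cover anisotropic boundary layer elements. We have not tracked the size of the generic constants, nor carried out numerical experiments. Extending the results to anisotropic meshes, and measuring the effectivity indices in practice, are natural next steps.

\end{document}
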